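\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.125in]{geometry}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\inner}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\RC}{\operatorname{RC}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\defn}[1]{\emph{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the rigged configuration model]{A short proof of the rigged configuration model for $B(\infty)$ and its $\ast$-involution}
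\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salisbury and Scrimshaw showed that rigged configurations realize the crystal $B(\infty)$ of a symmetrizable generalized Kac--Moody algebra, and that the $\ast$-involution exchanges riggings with coriggings. We give a short proof of this theorem. We deduce it from the crystal embedding theorem by an induction on words in the lowering operators and a concavity estimate. No earlier result on rigged configurations is used, so the Kac--Moody case is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Borcherds~\cite{B88} enlarged the class of Kac--Moody algebras by allowing imaginary simple roots. The resulting generalized Kac--Moody algebras include the Monster Lie algebra, on which his proof of the moonshine conjectures rests~\cite{B92}.

Jeong, Kang and Kashiwara~\cite{JKK05} extended Kashiwara's crystal bases~\cite{K91} to these algebras, and in joint work with Shin~\cite{JKKS07} they extended the embedding theorem of~\cite{K93}. The crystal $B(\infty)$ can be realized by lattice points~\cite{Shin}, by paths~\cite{JL09} and by components of quiver varieties~\cite{KKS09}. Another realization uses rigged configurations, which originate in the Bethe ansatz~\cite{KKR86} and were given crystal operators by Schilling~\cite{S06}. Salisbury and Scrimshaw proved that rigged configurations model $B(\infty)$ in symmetrizable Kac--Moody types~\cite{SS15,SS17}, and that the $\ast$-involution exchanges riggings with coriggings~\cite{SS18}. The main theorem of~\cite{SS} establishes both facts for generalized Kac--Moody algebras.

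The proof in~\cite{SS} has three layers. First, the ordinary and the starred operators are each shown to define an abstract crystal, with the help of~\cite{SS15}. Next, a recognition theorem of Tingley and Webster~\cite[Prop.~1.4]{TW16} is extended to imaginary roots, by reduction to the characterization of $B(\infty)$ in~\cite[Thm.~5.1]{JKKS07}. Finally its hypotheses are checked. For real indices this check is quoted from~\cite[\S4]{SS18}, where it is a case analysis of several pages.

The purpose of this paper is to give a shorter proof of the whole theorem (Theorem~\ref{thm:main}), including the part quoted from~\cite{SS18}. There are two simplifications. The first is a recognition theorem that involves only lowering operators and treats real and imaginary indices alike (Theorem~\ref{thm:recog}). With it the crystal axioms, the tensor product rule for raising operators, and the equality of the sets generated by the two families of operators need not be checked in advance. Its proof adapts the induction of Kashiwara and Saito~\cite[Prop.~3.2.3]{KS97}. The second concerns a real index. We shift the riggings and the coriggings so that each has minimum zero. Their sum is then a nonnegative, piecewise concave function of the length, and a single inequality for this function controls how $f_a$ and $f_a^*$ interact (Lemma~\ref{lem:real}). The identities in that lemma are the conditions of Tingley and Webster, first verified for rigged configurations in~\cite{SS18}, and the concavity of vacancy numbers is classical and is also used there. What is new is the short derivation.

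Section~\ref{sec:background} states the facts about $B(\infty)$ that we use. Section~\ref{sec:recog} contains the recognition theorem, and Section~\ref{sec:RC} applies it to rigged configurations. Section~\ref{sec:hw} deduces the description of highest weight crystals.

\section{Generalized Kac--Moody algebras and their crystals}
\label{sec:background}

Fix a countable set $I$ and a symmetrizable integer matrix $A=(A_{ab})_{a,b\in I}$ with $A_{aa}\in\{2,0,-2,-4,\dots\}$ and $A_{ab}\le 0$ for $a\ne b$. In particular, $A_{ab}=0$ if and only if $A_{ba}=0$. The index $a$ is \defn{real} if $A_{aa}=2$ and \defn{imaginary} otherwise. Let $U_q(\g)$ be the associated quantum generalized Kac--Moody algebra, with weight lattice $P$, linearly independent simple roots $\alpha_a$, and simple coroots $h_a$ satisfying $\inner{h_a}{\alpha_b}=A_{ab}$.

The crystal $B(\infty)$ of $U_q^-(\g)$ has the following properties~\cite{JKK05,JKKS07}. It is generated from an element $\one$ of weight $0$ by injective maps $f_a\colon B(\infty)\to B(\infty)$, and $f_a$ lowers the weight by $\alpha_a$. The operator $e_a$ inverts $f_a$ on its image and sends all other elements to $\zero$. We have $\varepsilon_a(v)=\max\{k: e_a^kv\ne\zero\}$ for real $a$ and $\varepsilon_a(v)=0$ for imaginary $a$, and
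\begin{equation}\label{eq:phi}
\varphi_a(v)=\varepsilon_a(v)+\inner{h_a}{\wt v}.
\end{equation}

The antiautomorphism of $U_q^-(\g)$ that fixes the Chevalley generators induces a weight-preserving involution $v\mapsto v^*$ of $B(\infty)$ \cite[Thm.~4.7]{L12}. Put $e_a^*=*\circ e_a\circ *$ and $f_a^*=*\circ f_a\circ *$. We call $u$ \defn{$a$-reduced} if $e_a^*u=\zero$, and for such $u$ and $k\ge0$ we write
\[
[u,k]_a=(f_a^*)^ku .
\]
For each $a$, every element of $B(\infty)$ has this form. Let $\NN_{(a)}=\{z_a(-k):k\ge0\}$ be the elementary crystal. It has $f_az_a(-k)=z_a(-k-1)$ and
\[
\eta_{ab}(k):=\varepsilon_b\bigl(z_a(-k)\bigr)=
\begin{cases}
k&\text{if $b=a$ is real},\\
0&\text{if $b=a$ is imaginary},\\
-\infty&\text{if $b\ne a$}.
\end{cases}
\]

\begin{thm}[Embedding theorem {\cite[Thm.~4.1]{JKKS07}, \cite{L12}}]\label{thm:embed}
For every $a\in I$, the map $[u,k]_a\mapsto u\otimes z_a(-k)$ is a strict crystal embedding of $B(\infty)$ in $B(\infty)\otimes\NN_{(a)}$.
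\end{thm}

The embedding is constructed in~\cite{JKKS07}, and its description in terms of $*$ is due to Lamprou~\cite{L12}. For Kac--Moody algebras the theorem is~\cite[Thm.~2.2.1]{K93}. We use it only through the following statements, which are the tensor product rules for $\varepsilon_b$ and $f_b$. They hold for all $a,b\in I$, all $a$-reduced $u$ and all $k\ge0$.
\begin{enumerate}
\item[(E1)] $\varepsilon_b\bigl([u,k]_a\bigr)=\max\bigl\{\varepsilon_b(u),\ \eta_{ab}(k)-\inner{h_b}{\wt u}\bigr\}$.
\item[(E2)] If $\varphi_b(u)>\eta_{ab}(k)$, then $f_bu$ is $a$-reduced and $f_b[u,k]_a=[f_bu,k]_a$.
\item[(E3)] If $\varphi_b(u)\le\eta_{ab}(k)$, which forces $b=a$, then $f_b[u,k]_a=[u,k+1]_a$.
\end{enumerate}

\section{A recognition theorem for $B(\infty)$}
\label{sec:recog}

The rules (E1)--(E3) determine $B(\infty)$ together with its involution.

\begin{thm}\label{thm:recog}
Let $R$ be a set with an involution $\theta$, maps $\wt\colon R\to P$ and $\varepsilon_a\colon R\to\ZZ$, and injective maps $f_a\colon R\to R$ that lower the weight by $\alpha_a$. Let $v_0\in R$ satisfy $\theta v_0=v_0$, $\wt v_0=0$ and $\varepsilon_a(v_0)=0$ for all $a$. Put $f_a^*=\theta f_a\theta$ and define $\varphi_a$ by~\eqref{eq:phi}. Suppose that, for each $a$, certain elements of $R$ are declared $a$-reduced, that these include $v_0$ and no element of $f_a^*(R)$, and that \textup{(E1)--(E3)} hold in $R$.

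Then there is an injection $\Phi\colon B(\infty)\to R$ with $\Phi(\one)=v_0$ that commutes with each $f_a$, preserves $\wt$ and each $\varepsilon_a$, and satisfies $\Phi(v^*)=\theta\Phi(v)$. Moreover, $v$ is $a$-reduced if and only if $\Phi(v)$ is.
\end{thm}

\begin{proof}
In both $B(\infty)$ and $R$, the element $[u,k]_a$ determines $u$ and $k$, because $f_a^*$ is injective and its image contains no $a$-reduced element. For a word $w=(b_1,\dots,b_n)$ in $I$, put $\one_w=f_{b_n}\cdots f_{b_1}\one$ and $v_w=f_{b_n}\cdots f_{b_1}v_0$. These have the same weight, and the weight determines $n$. We prove by induction on $n$ that, for words $w,w'$ of length $n$,
\begin{enumerate}
\item[(i)] $\varepsilon_b(\one_w)=\varepsilon_b(v_w)$ for all $b$;
\item[(ii)] $\one_w=\one_{w'}$ if and only if $v_w=v_{w'}$.
\end{enumerate}
This is clear for $n=0$. Let $n\ge1$ and $a\in I$. Apply the letters of $w$ one at a time to $[\one,0]_a$ and to $[v_0,0]_a$, using (E2) and (E3). Before each step, the two left entries come from a common word of length less than $n$. By (i) they have the same $\varphi_b$, so the same rule applies to both. Hence there are an integer $k\ge0$ and a subword $\bar w$ of length $n-k$ such that
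\begin{equation}\label{eq:split}
\one_w=[\one_{\bar w},k]_a,\qquad v_w=[v_{\bar w},k]_a,
\end{equation}
with both left entries $a$-reduced.

Now choose $a=b_1$. The first step then uses (E3), so $k\ge1$ and the induction hypothesis applies to $\bar w$. Thus (E1) gives (i). Decompose $w'$ in the same way, with the same $a$, obtaining $k'$ and $\bar w'$. If $k\ne k'$, both equalities in (ii) fail. If $k=k'$, they are equivalent to $\one_{\bar w}=\one_{\bar w'}$ and $v_{\bar w}=v_{\bar w'}$ respectively, and (ii) follows by induction.

So $\Phi(\one_w)=v_w$ defines an injection that commutes with each $f_a$ and preserves $\wt$ and $\varepsilon_a$. Since~\eqref{eq:split} holds for every $a$ and $w$, the map $\Phi$ sends each $a$-reduced $u$ to an $a$-reduced element and sends $[u,k]_a$ to $[\Phi(u),k]_a$. This proves the last assertion and shows that $\Phi$ commutes with $f_a^*$. Therefore
\[
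\Phi\bigl((\one_w)^*\bigr)=\Phi(f_{b_n}^*\cdots f_{b_1}^*\one)=f_{b_n}^*\cdots f_{b_1}^*v_0=\theta v_w .\qedhere
\]
\end{proof}

\section{Rigged configurations}
\label{sec:RC}

A \defn{rigged configuration} $v$ is a finite multiset of \defn{strings}, each with a \defn{color} $a\in I$, a \defn{length} $\ell\ge1$ and a \defn{rigging} $x\in\ZZ$. The strings of color $a$, or $a$-strings, are the rows of the rigged partition $(\nu,J)^{(a)}$ of~\cite{SS}. We also regard $v$ as containing infinitely many \defn{empty} strings of each color, with length $0$ and rigging $0$. Let $m_j^{(b)}$ be the number of $b$-strings of length $j$. The \defn{vacancy numbers} and the weight are
\[
p_i^{(a)}=-\sum_{b\in I}\sum_{j\ge1}A_{ab}\min(i,j)\,m_j^{(b)}\quad(0\le i\le\infty),
\qquad
\wt v=-\sum_{b\in I}\sum_{j\ge1}j\,m_j^{(b)}\alpha_b ,
\]
so that $p_\infty^{(a)}=\inner{h_a}{\wt v}$. An $a$-string of length $\ell$ and rigging $x$ has \defn{corigging} $y=p_\ell^{(a)}-x$. We call $x$ and $y$ its two \defn{labels}. Let $\theta$ be the involution that exchanges the two labels of every string. Put $c_a=-A_{aa}/2$, so that $c_a=-1$ for real $a$ and $c_a\ge0$ for imaginary $a$.

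\begin{dfn}\label{def:ops}
Let $a\in I$.
\begin{itemize}
\item[$f_a$:] If $a$ is real, select a longest string among the $a$-strings of smallest rigging, empty strings included. If $a$ is imaginary, select an empty $a$-string. Lengthen the selected string by $1$, add $c_a$ to its rigging, and keep the coriggings of all other strings.
\item[$e_a$:] If no nonempty $a$-string has rigging at most $c_a$, the result is $\zero$. Otherwise take a shortest string among the nonempty $a$-strings of smallest rigging. Shorten it by $1$, subtract $c_a$ from its rigging, and keep the coriggings of all other strings. A string shortened to length $0$ is discarded.
\end{itemize}
For real $a$, let $-\varepsilon_a(v)\le0$ be the smallest rigging of an $a$-string. For imaginary $a$, let $\varepsilon_a(v)=0$. Define $\varphi_a$ by~\eqref{eq:phi}, and put
\[
e_a^*=\theta e_a\theta,\qquad f_a^*=\theta f_a\theta,\qquad \varepsilon_a^*=\varepsilon_a\circ\theta .
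\]
Finally, $\RC(\infty)$ is the closure of the empty configuration $\emptyset$ under all $e_a$ and $f_a$.
\end{dfn}

We work in the set $\RR$ of rigged configurations in which, for each imaginary $a$, every nonempty $a$-string has length $1$ and both labels at least $c_a$. On $\RR$ the operators above are those of~\cite[Defs.~4.1 and~4.5]{SS}.\footnote{In $e_a^*$ we take the sign of the shift that makes $e_a^*$ inverse to $f_a^*$. When $A_{aa}=0$ we follow~\cite[Lemma~4.2]{SS}, according to which $f_a$ always starts a new row. Remark~\ref{rem:isotropic} treats the other possible reading.} The formula for $p_i^{(b)}$ gives the following rule.
\begin{equation}\label{eq:change}
\parbox{0.85\textwidth}{If $f_a$ selects a string of length $\ell$, it adds $-A_{ba}$ to $p_i^{(b)}$ for $i>\ell$, and hence to the rigging of every other $b$-string longer than $\ell$. The riggings of the remaining unselected strings do not change.}
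\end{equation}
Every statement about the operators has a \defn{dual}, obtained by conjugating by $\theta$. Below, two \defn{distinct} strings are two members of the multiset, which may be copies of each other.

\begin{lemma}\label{lem:basic}
Let $v\in\RR$ and $a,b\in I$.
\begin{enumerate}
\item We have $\theta v\in\RR$ and $f_av\in\RR$.
\item We have $e_af_av=v$. If $a$ is real, then $\varepsilon_a(f_av)=\varepsilon_a(v)+1$.
\item Suppose that $f_b$ can select a string $s$ both in $v$ and in $f_a^*v$, and that $f_a^*$ can select a distinct string $t$ both in $v$ and in $f_bv$. Then $f_a^*f_bv=f_bf_a^*v$. This applies whenever $a\ne b$, and whenever $a=b$ is imaginary.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Stability under $\theta$ is clear. By~\eqref{eq:change}, $f_a$ decreases no label of a nonempty string of imaginary color. If $a$ is imaginary, then $p_1^{(a)}\ge0$, and the string created by $f_a$ has
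\begin{equation}\label{eq:new}
\text{rigging } c_a\quad\text{and corigging } c_a+p_1^{(a)}(v).
\end{equation}

(2) Let $a$ be real, and let the selected string have length $\ell$ and rigging $x$. The longer $a$-strings have riggings at least $x+1$, and these drop by $2$. The other unselected $a$-strings keep their riggings, which are at least $x$. So in $f_av$ the smallest rigging is $x-1$, and the lengthened string is a shortest one with this rigging. If $a$ is imaginary, the new string has length $1$ and the smallest rigging allowed in $\RR$. In both cases $e_a$ undoes $f_a$.

(3) In either order, $s$ and $t$ are each lengthened once, the rigging of $s$ changes by $c_b$, and the corigging of $t$ changes by $c_a$. Any other rigging is changed only by $f_b$, by the amount given in~\eqref{eq:change}. Since a configuration is determined by the length and one label of each string, the results agree. If $a\ne b$, neither operator changes the data from which the other makes its selection. If $a=b$ is imaginary, take two empty strings.
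\end{proof}

It remains to compare $f_a$ with $f_a^*$ for real $a$. Put $\kappa_a(v)=\varepsilon_a(v)+\varepsilon_a^*(v)+p_\infty^{(a)}$.

\begin{lemma}\label{lem:real}
Let $a$ be real, $v\in\RR$ and $\kappa=\kappa_a(v)$. Then $\kappa\ge0$, and the following hold.
\begin{enumerate}
\item If $\kappa=0$, then $f_av=f_a^*v$.
\item If $\kappa\ge1$, then $\varepsilon_a^*(f_av)=\varepsilon_a^*(v)$ and, dually, $\varepsilon_a(f_a^*v)=\varepsilon_a(v)$.
\item If $\kappa\ge2$, then $f_a^*f_av=f_af_a^*v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $a$. In this proof ``string'' means $a$-string, and a \defn{neighbor} is a string of a color $b\ne a$ with $A_{ab}\ne0$. The operators $f$ and $f^*$ do not affect the remaining colors. Shift the labels of all strings to
\[
X=x+\varepsilon(v),\qquad Y=y+\varepsilon^*(v),
\]
and keep these same shifts when operators are applied to $v$. In $v$ we have $X,Y\ge0$. The operator $f$ selects a longest string with $X=0$, and $f^*$ selects a longest string with $Y=0$. Every string of length $i$ in $v$ satisfies
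\[
X+Y=g(i):=p_i(v)+\varepsilon(v)+\varepsilon^*(v).
\]
We have $g(i)=\kappa$ for large $i$, and
\begin{equation}\label{eq:second}
g(i-1)-2g(i)+g(i+1)=2m_i-n_i\qquad(i\ge1),
\end{equation}
where $n_i=-\sum_{b\ne a}A_{ab}m_i^{(b)}\ge0$ vanishes exactly when no neighbor has length $i$. Thus $g$ is concave between consecutive string lengths, and it is concave and nondecreasing from the largest string length on. It is nonnegative at every string length, including $0$. Hence $g\ge0$ everywhere, and $\kappa\ge0$. Concavity also gives the estimate that we need:
\begin{equation}\label{eq:key}
\parbox{0.85\textwidth}{if $\kappa\ge d$ and all strings longer than $i$ have $X+Y\ge d$, then\newline $g(i+1)\ge\min\{g(i)+1,\,d\}$.}
\end{equation}
Indeed, if $g(i+1)\le g(i)$, then $g$ is nonincreasing from $i$ to the next string length, or to $\infty$ if there is none, and there its value is at least $d$.

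Suppose that $\kappa=0$. Then $g$ vanishes from the largest string length on. So a longest string has $X=Y=0$, and by~\eqref{eq:second} no neighbor is longer. Both operators select this string, give it the labels $X=Y=-1$, and change nothing else. This proves (1).

Now let $\kappa\ge1$. Let $f$ select $s$, of length $\ell$, and let $f^*$ select $t$, of length $\ell^*$. In $fv$,
\[
\text{$s$ has length $\ell+1$ and labels } X=-1,\quad Y=g(\ell+1)-1,
\]
and all other strings keep their $Y$. Strings longer than $\ell$ have $X\ge1$ in $v$, so $g(\ell+1)\ge1$ by~\eqref{eq:key}. Hence $Y\ge0$ throughout $fv$, and for (2) it suffices to find a string of $fv$ with $Y=0$.

\smallskip
\emph{Case 1: $s$ and $t$ differ in length or in labels.}
Then $t$ keeps $Y=0$, which gives (2). Let $\kappa\ge2$. We claim that $f^*$ can still select $t$ in $fv$. Only $s$ could prevent this, and only if $\ell\ge\ell^*$. In that event $s$ has $Y\ge1$ in $v$, by the choice of $t$, so $g(\ell)\ge1$. All longer strings have $X,Y\ge1$. So~\eqref{eq:key} gives $g(\ell+1)\ge2$, and $s$ has $Y\ge1$ in $fv$, which proves the claim. Dually, $f$ can still select $s$ in $f^*v$. Lemma~\ref{lem:basic}(3) gives (3).

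\smallskip
Outside Case 1 we have $\ell^*=\ell$ and $g(\ell)=0$, and all longer strings have $X+Y\ge2$.

\smallskip
\emph{Case 2: $g(\ell+1)=1$.}
Then $s$ has $Y=0$ in $fv$, which gives (2), and $f^*$ selects $s$ again. Let $\kappa\ge2$. We have $m_{\ell+1}=0$ because $g(\ell+1)<2$, and $g(\ell+2)\ge2$ by~\eqref{eq:key}. So~\eqref{eq:second} at $i=\ell+1$ forces $g(\ell+2)=2$ and $n_{\ell+1}=0$. In $f^*fv$ the string $s$ has $Y=-1$ and $X+Y=g(\ell+2)-4=-2$.

\smallskip
\emph{Case 3: $g(\ell+1)\ge2$.}
If $v$ contains a second string of length $\ell$, take it as $t$. Then $t$ keeps $Y=0$ in $fv$ while $s$ acquires $Y\ge1$, and we finish as in Case 1. Otherwise $\ell\ge1$ and $m_\ell=1$, so~\eqref{eq:second} reads $g(\ell-1)+g(\ell+1)+n_\ell=2$. Hence $g(\ell-1)=n_\ell=0$ and $g(\ell+1)=2$. Let $r$ be a longest string shorter than $s$, and let $j$ be its length. On $[j,\ell]$ the function $g$ is concave and nonnegative, and it vanishes at $\ell-1$ and $\ell$. So it vanishes on all of $[j,\ell]$, and $n_i=0$ for $j<i\le\ell$. Thus $r$ has $X=Y=0$, which gives (2), and $f^*$ selects $r$ in $fv$. In $f^*fv$ the string $s$ has $X=-1$ and $X+Y=g(\ell+1)-4=-2$, while $r$ has $Y=-1$ and $X+Y=g(j+1)-2=-2$.

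\smallskip
It remains to prove (3) in Case 2, and in Case 3 with $m_\ell=1$. In both, every lengthened string ends with $X=Y=-1$. Among the other strings and the neighbors, $f$ changes the riggings of those longer than $\ell$, and $f^*$ changes the coriggings of those longer than $\ell+1$ (Case 2) or $j$ (Case 3). We have shown that none of them has length $\ell+1$ in Case 2, or a length in $(j,\ell]$ in Case 3. So each has its two labels changed by the same amount. This description of $f^*fv$ is symmetric in the two labels, and so are the conditions defining the cases. By duality it also describes $ff^*v$.
\end{proof}

Call $u\in\RR$ \defn{$a$-reduced} if $e_a^*u=\zero$, that is, if every nonempty $a$-string has corigging greater than $c_a$. For real $a$ this means $\varepsilon_a^*(u)=0$.

\begin{prop}\label{prop:rules}
The rules \textup{(E1)--(E3)} hold in $\RR$.
\end{prop}

\begin{proof}
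Let $u$ be $a$-reduced. If $b\ne a$, then $f_a^*$ preserves $\varepsilon_b$, while $f_b$ preserves the $a$-strings' lengths and coriggings and commutes with $f_a^*$. This is (E1) and (E2). So let $b=a$.

Suppose that $a$ is imaginary. Then $\varphi_a(u)=p_\infty^{(a)}\ge0$, both sides of (E1) are $0$, and $f_a$ commutes with $f_a^*$ by Lemma~\ref{lem:basic}(3). If $p_\infty^{(a)}>0$, then $p_1^{(a)}>0$, so $f_au$ is $a$-reduced by~\eqref{eq:new}, and (E2) follows. If $p_\infty^{(a)}=0$, then $u$ has no nonempty string of a color $a'$ with $A_{aa'}\ne0$. Both $f_a$ and $f_a^*$ then add a string with labels $c_a,c_a$ and change nothing else. So $f_au=f_a^*u$, and (E3) follows.

Suppose that $a$ is real, and put $n=\varphi_a(u)=\kappa_a(u)$. The operator $f_a^*$ raises $\varepsilon_a^*$ by $1$ and lowers $p_\infty^{(a)}$ by $2$. By Lemma~\ref{lem:real}, it preserves $\varepsilon_a$ if $\kappa_a>0$ and raises it by $1$ if $\kappa_a=0$. Hence
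\[
\kappa_a\bigl([u,k]_a\bigr)=\max\{n-k,0\},\qquad
\varepsilon_a\bigl([u,k]_a\bigr)=\varepsilon_a(u)+\max\{k-n,0\}.
\]
The second formula is (E1). If $k\ge n$, then Lemma~\ref{lem:real}(1) gives (E3). If $k<n$, then $f_au$ is $a$-reduced by Lemma~\ref{lem:real}(2), and $\kappa_a([u,j]_a)\ge2$ for all $j<k$. So Lemma~\ref{lem:real}(3) moves $f_a$ past all $k$ factors $f_a^*$, which gives (E2).
\end{proof}

\begin{thm}[{\cite[Thm.~4.9 and Cor.~4.10]{SS}}]\label{thm:main}
The set $\RC(\infty)$ is a $U_q(\g)$-crystal isomorphic to $B(\infty)$. Under this isomorphism the $*$-involution is $\theta$, the exchange of riggings and coriggings. In particular, the starred operators of Definition~\ref{def:ops} satisfy
\[
e_a^*=*\circ e_a\circ *,\qquad f_a^*=*\circ f_a\circ * .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:basic}(2) and its dual, $f_a$ is injective on $\RR$ and no element of $f_a^*(\RR)$ is $a$-reduced. By Proposition~\ref{prop:rules}, Theorem~\ref{thm:recog} therefore applies with $R=\RR$ and $v_0=\emptyset$. It gives an injection $\Phi\colon B(\infty)\to\RR$ that commutes with each $f_a$, preserves $\wt$, $\varepsilon_a$ and $\varphi_a$, and carries $*$ to $\theta$.

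Let $v\in B(\infty)$. If $e_av=\zero$, then $v^*$ is $a$-reduced, so $\theta\Phi(v)$ is $a$-reduced, and $e_a\Phi(v)=\zero$. Otherwise $v=f_av'$ and $e_a\Phi(v)=e_af_a\Phi(v')=\Phi(v')$. Thus $\Phi$ commutes with $e_a$ as well. Its image is generated from $\emptyset$ by the $f_a$ and is closed under the $e_a$ and $f_a$, so it is $\RC(\infty)$.
\end{proof}

It follows that $\RC(\infty)$ is also the closure of $\emptyset$ under the starred operators. It also follows that $\varepsilon_a(v)=\max\{k:e_a^kv\ne\zero\}$ for real $a$, which is the definition of $\varepsilon_a$ in~\cite{SS}.

\begin{remark}\label{rem:isotropic}
When $A_{aa}=0$, the wording of~\cite[Def.~4.1]{SS} can also be read as letting $f_a$ select a longest $a$-string of rigging $0$, and letting $e_a$ shorten such a string if it is nonempty. Theorem~\ref{thm:main} holds with this convention too. For these $a$, drop the condition on lengths from the definition of $\RR$. Parts (1) and (2) of Lemma~\ref{lem:basic} persist, since $f_a$ changes no other $a$-rigging and gives the selected string the corigging $p_{\ell+1}^{(a)}\ge0$. Only the comparison of $f_a$ with $f_a^*$ needs a new argument. Neither operator changes the numbers $p_i^{(a)}$. If $p_\infty^{(a)}=0$, then all labels of $a$-strings vanish, no other color is affected, and the two operators agree on every $[u,k]_a$. This is (E3). If $p_\infty^{(a)}>0$, then $p_i^{(a)}>0$ for all $i\ge1$. So no nonempty $a$-string has both labels zero, and each operator leaves the string it lengthens with its other label positive. Hence $f_a$ preserves $a$-reduced elements and commutes with $f_a^*$ by the first assertion of Lemma~\ref{lem:basic}(3). This is (E2).
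\end{remark}

\section{Highest weight crystals}
\label{sec:hw}

Let $\lambda\in P$ satisfy $\lambda_a:=\inner{h_a}{\lambda}\ge0$ for all $a$. By~\cite[Thm.~5.2]{JKKS07} and the tensor product rule, the crystal graph of $B(\lambda)$ is the part of $B(\infty)$ that can be reached from $\one$ along arrows $v\to f_av$ with $\varphi_a(v)+\lambda_a>0$. The weights are shifted by $\lambda$. We recover the description of this set in~\cite[Cor.~6.2]{SS}.

\begin{cor}
The isomorphism of Theorem~\ref{thm:main} identifies $B(\lambda)$ with the set of $v\in\RC(\infty)$ in which, for every $a$, each nonempty $a$-string has corigging greater than $c_a-\lambda_a$.
\end{cor}

\begin{proof}
Call such $v$ admissible. It suffices to show that $f_av$ is admissible if and only if $v$ is admissible and $\varphi_a(v)+\lambda_a>0$. Only the condition on color $a$ is affected by $f_a$. For real $a$, this condition is $\varepsilon_a^*\le\lambda_a$. By Lemma~\ref{lem:real}, $f_a$ preserves $\varepsilon_a^*$ if $\kappa_a(v)>0$ and raises it by $1$ if $\kappa_a(v)=0$. The claim follows because $\varphi_a(v)+\lambda_a=\kappa_a(v)+\lambda_a-\varepsilon_a^*(v)$. For imaginary $a$, it follows from~\eqref{eq:new}, because $p_1^{(a)}$ and $\varphi_a(v)=p_\infty^{(a)}$ are nonnegative and vanish together.
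\end{proof}

\end{document}
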